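\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\def\e{\varepsilon}
\def\soft{{\rm soft}}
\def\stiff{{\rm stiff}}
\def\Ae{A_\e^{(\tau)}}
\def\Ah{\mathcal A_{\rm hom}^{(\tau)}}
\def\G{\mathbb G}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Critical-contrast homogenisation on periodic graphs via Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the order $\e^2$ norm-resolvent asymptotics of Cherednichenko, Ershova, Kiselev and Naboko for critical-contrast periodic graphs. It rests on integration by parts and on the Poincar\'e inequality for functions vanishing at one vertex. All graphs and all values of the quasimomentum are treated at once.
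\end{abstract}

\maketitle

\section{Introduction}

A periodic composite made of non-dispersive materials can behave as a time-dispersive medium when its period $\e$ is small. This does not happen in the uniformly elliptic setting \cite{BS}. It does happen when the ratio of the coefficients of the ``soft'' and ``stiff'' components is of the critical order $\e^2$, see \cite{Zhikov}. To justify the dispersive model quantitatively, one needs an operator-norm approximation of the resolvent that is uniform in the quasimomentum $\tau$.

For periodic metric graphs such an approximation was obtained by Cherednichenko, Ershova, Kiselev and Naboko \cite{CEKN}, following \cite{CK,CEK}. Their result is the estimate
\begin{equation}\label{eq:goal}
\bigl\|(\Ae-z)^{-1}-\Psi^*(\Ah-z)^{-1}\Psi\bigr\|\le C\e^2 ,
\end{equation}
uniform in $\tau$ and in $z$ from a compact subset of $\mathbb C\setminus\mathbb R$. Here $\Ae$ is the Floquet fibre of the original operator, $\Psi$ is a partial isometry, and $\Ah$ is an explicit self-adjoint operator on the soft component with one additional scalar unknown. The estimate is proved for three model graphs \cite[Theorems 8.1, 8.2, 8.4]{CEKN}. It is deduced from two general statements \cite[Theorems 7.1, 7.6]{CEKN}, which recover the whole resolvent from an assumed asymptotics of its soft block. The proof uses boundary triples, Kre\u\i n's formula and the dilation of a generalised resolvent. The assumed asymptotics is checked by expanding Dirichlet-to-Neumann matrices, after up to three changes of the triple.

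Variational arguments are also available. Cherdantsev, Cherednichenko and Cooper \cite[Theorem 2.2]{CCC} obtain the rate $\e^2$ for a chain of alternating stiff and soft intervals. Cooper, Kamotski and Smyshlyaev \cite{CKS} study abstract forms $\e^{-2}a_\tau+b_\tau$ by splitting off the kernel of $a_\tau$, and note that graphs fit their framework. When the stiff component is connected, this kernel jumps at $\tau=0$. Their scheme then requires an analysis near the jump and a hierarchy of approximate problems. For the double-porosity model it arrives at the two-scale limit operator with an error of order $\e$; see also \cite{CoKa}.

The proof of \eqref{eq:goal} given below (Lemma \ref{lem:phi} and Theorem \ref{thm:main}) has the following advantages:
\begin{enumerate}
\item It uses no extension theory, no eigenvalue branches and no expansion in $\e$;
\item It needs no regularity in $\tau$, and does not distinguish small $\tau$ from large, or a connected stiff component from a disconnected one;
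\item It compares $\Ae$ directly with the final operator $\Ah$;
\item It applies to every graph, with no hypothesis on the soft block of the resolvent.
\end{enumerate}

The idea is to split off, in place of the kernel of the stiff form, the function $\phi$ that minimises the stiff energy subject to taking the value $1$ at a chosen vertex. What remains vanishes at that vertex, and so obeys a Poincar\'e inequality that does not involve $\tau$. If $\lambda$ is the energy of $\phi$, the amplitude $c$ of $\phi$ in a solution satisfies $\lambda c=O(\e^2)$. Errors of relative size $\lambda$ in the effective coefficients are therefore harmless, and Green's formula finishes the proof.

The setting and the effective operators of the examples are those of \cite{CEKN}; operators with additional unknowns at vertices go back at least to \cite{KZ,EP}. Grounding a vertex is a standard device for electrical networks. Step 1 of the proof is an energy estimate of the kind used in \cite{CKS,CoKa}. Trading powers of $\tau$ for powers of $\e$ is familiar from \cite{BS}, and Step 4 is the near-intertwining argument of Post \cite{Post}. Our contribution is the choice of splitting, and the resulting treatment of all errors in one identity. The argument uses point values, and we make no claim about the PDE case.

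Sections \ref{sec:setup}--\ref{sec:hom} contain the proof of \eqref{eq:goal}. For completeness, Section \ref{sec:sandwich} reproves the two general statements of \cite{CEKN}, and Section \ref{sec:line} derives the time-dispersive formulations.

\section{The graph and its fibre operators}\label{sec:setup}

Let $\G$ be a finite metric graph of total length $1$. Each edge $e=[0,l_e]$ carries a number $a_e>0$ and is declared stiff or soft. Accordingly $H:=L^2(\G)=H_\soft\oplus H_\stiff$. Inner products are linear in the first argument, and functions on subgraphs are extended by zero. For $\tau\in[-\pi,\pi)$ we write $\partial:=d/dx+i\tau$.

Each end of an edge $e$ at a vertex $V$ carries a unimodular weight $w_V(e)$, which may depend on $\tau$; the two ends of a loop are counted separately. We call an edgewise $W^{1,2}$ function $u$ on a subgraph \emph{matched} if, at each vertex $V$, the number $w_V(e)u_e(V)$ is the same for all ends of that subgraph at $V$. This number is denoted by $u(V)$. We also set
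\[
\partial_nu_e(V):=\pm\,w_V(e)\,a_e^2\,\partial u_e(V),
\]
with the plus sign at the left end of $e$ and the minus sign at the right end.

The operator $\Ae$ acts as $-\e^{-2}a_e^2\partial^2$ on stiff edges and as $-a_e^2\partial^2$ on soft edges. Its domain consists of the matched edgewise $W^{2,2}$ functions such that
\begin{equation}\label{eq:kirchhoff}
\e^{-2}\sum_{e\sim V,\ e\ \stiff}\partial_nu_e(V)+\sum_{e\sim V,\ e\ \soft}\partial_nu_e(V)=0\qquad\text{for all }V.
\end{equation}
It is the self-adjoint operator of the form $\e^{-2}s+b$ on matched functions, where
\[
s(u,h):=\sum_{e\ \stiff}a_e^2\int_e\partial u\,\overline{\partial h},\qquad
b(u,h):=\sum_{e\ \soft}a_e^2\int_e\partial u\,\overline{\partial h}.
\]
We abbreviate $s[u]:=s(u,u)$ and $b[u]:=b(u,u)$. These operators are the rescaled Floquet fibres of the operator $A_\e$ on an $\e$-periodic graph, with coefficients $a_e^2$ on stiff edges and $\e^2a_e^2$ on soft ones \cite[Sections 2, 3]{CEKN}. This interpretation is needed only in Section \ref{sec:line}.

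Let $A_{\max}$ be the operator $-a_e^2\partial^2$ on matched edgewise $W^{2,2}$ functions on the soft component. Put
\[
(\Gamma_0v)_V:=v(V),\qquad (\Gamma_1v)_V:=\sum_{e\sim V,\ e\ \soft}\partial_nv_e(V).
\]
For a function on $\G$, these operators are applied to its soft part. If $v\in\dom A_{\max}$ and $h$ is matched, then
\begin{gather}
\langle A_{\max}v,h\rangle=b(v,h)+\langle\Gamma_1v,\Gamma_0h\rangle,\label{eq:green}\\
|\Gamma_0v|+|\Gamma_1v|\le C\bigl(\|v\|+\|A_{\max}v\|\bigr).\label{eq:trace}
\end{gather}
The first formula is integration by parts. The second is the inequality $\|y\|_{C^1}\le C(\|y\|+\|y''\|)$ for $y=e^{i\tau x}v_e$. Constants denoted by $C$ never depend on $\e$, on $\tau$ or on the weights.

\section{Preliminaries: grounding the stiff component}

Let $S_1,\dots,S_m$ be the connected components of the stiff part of $\G$. In each $S_j$ fix a vertex $o_j$, and let $\mathcal B_j$ be the set of vertices of $S_j$ that meet a soft edge. We drop the index $j$ when working on one component.

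\begin{lemma}\label{lem:phi}
Every matched function $h$ on $S$ satisfies
\begin{equation}\label{eq:poincare}
\|h\|_\infty\le|h(o)|+Cs[h]^{1/2}.
\end{equation}
Among such functions with $h(o)=1$ there is a unique minimiser $\phi$ of $s[h]$. With $\lambda:=s[\phi]$, one has $\lambda+\|\phi\|_\infty\le C$ and
\begin{equation}\label{eq:phi}
s(h,\phi)=\lambda\,h(o)\qquad\text{for every matched }h.
\end{equation}
\end{lemma}

\begin{proof}
The weights are unimodular, so $|h|$ is continuous on $S$. On each edge $|h|=|e^{i\tau x}h|$, whence $\bigl||h|'\bigr|\le|\partial h|$. Integrating along a path from $o$ gives \eqref{eq:poincare}.

It follows that $s$ is a Hilbert inner product on the matched functions vanishing at $o$. Hence $\phi$ exists, is unique and is $s$-orthogonal to these functions. Applying this to $h-h(o)\phi$ gives \eqref{eq:phi}. Comparison with the edgewise affine function with vertex values $1$ at $o$ and $0$ elsewhere shows that $\lambda\le C$. Then $\|\phi\|_\infty\le C$ by \eqref{eq:poincare}.
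\end{proof}

Note that $\partial^2\phi=0$ on each edge, by \eqref{eq:phi} with $h\in C_0^\infty(e)$. We set $\widehat\phi_j:=\phi_j/\|\phi_j\|$ and
\[
\Psi:H\to H_{\rm hom}:=H_\soft\oplus\mathbb C^m,\qquad
\Psi u:=\bigl(u|_\soft,\langle u,\widehat\phi_1\rangle,\dots,\langle u,\widehat\phi_m\rangle\bigr).
\]
This is a partial isometry, and $\Psi^*\Psi$ is the orthogonal projection onto $H_\soft\oplus{\rm span}\{\phi_1,\dots,\phi_m\}$.

\section{The three model graphs}\label{sec:examples}

In the examples of \cite[Section 5]{CEKN} there are two vertices $V_1,V_2$, every edge joins them, and $m=1$. We take $o=V_1$ and denote the total length of the stiff edges by $L$. Let $\chi_e$ be the solution of $\partial\chi_e=0$ on $e$ with vertex value $1$ at $V_1$, and let $\theta_e$ be its vertex value at $V_2$. Then $|\chi_e|=1$ and $\partial(\chi_ey)=\chi_ey'$.

\subsection*{(0) Both components of the medium disconnected}
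The edge $e_1$ is stiff, $e_2$ is soft, and the vertex values are
\[
u(V_1)=u_1(l_1)=u_2(0),\qquad u(V_2)=u_1(0)=u_2(l_2).
\]
Thus $\theta_1=e^{i\tau l_1}$ and $\theta_2=e^{-i\tau l_2}$. Clearly $\phi=\chi_1$, so that $\lambda=0$, $\|\phi\|^2=L$ and $\phi(V_2)=\theta_1$.

\subsection*{(1) Connected stiff component}
The edges $e_1,e_3$ are stiff, $e_2$ is soft, and
\begin{equation}\label{eq:three}
u(V_1)=u_1(l_1)=u_2(0)=e^{i\tau(l_2+l_3)}u_3(l_3),\qquad
u(V_2)=e^{i\tau l_3}u_1(0)=u_2(l_2)=u_3(0).
\end{equation}
Thus $\theta_1=e^{i\tau(l_1+l_3)}$ and $\theta_2=\theta_3=e^{-i\tau l_2}$, and $\theta_1/\theta_3=e^{i\tau}$. Put
\[
\kappa_e:=a_e^2/l_e,\qquad \kappa:=\kappa_1+\kappa_3,\qquad \sigma^2:=\kappa_1\kappa_3/\kappa,\qquad q:=\phi(V_2).
\]
On a stiff edge $\phi/\chi_e$ is affine, with end values $1$ and $\overline{\theta_e}q$. Hence $q$ minimises $\kappa_1|q-\theta_1|^2+\kappa_3|q-\theta_3|^2$, which gives
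\begin{equation}\label{eq:q}
q=\frac{\kappa_1\theta_1+\kappa_3\theta_3}{\kappa},\qquad
\lambda=\kappa\bigl(1-|q|^2\bigr)=4\sigma^2\sin^2\frac\tau2 .
\end{equation}
At distance $tl_e$ from $V_1$ one has $|\phi|^2=1-t(1-|q|^2)-t(1-t)|q-\theta_e|^2$. Since $\kappa_e|q-\theta_e|^2\le\lambda$, it follows that
\begin{equation}\label{eq:mass}
0\le L-\|\phi\|^2\le C\lambda .
\end{equation}

\subsection*{(2) Connected soft component}
The vertex values are again given by \eqref{eq:three}, but only $e_3$ is stiff. Hence $\phi=\chi_3$, $\lambda=0$, $\|\phi\|^2=L$ and $\phi(V_2)=\theta_3$.

\section{Norm-resolvent asymptotics}

\subsection{The effective operator}

\begin{definition}\label{def:data}
Fix $C_0\ge1$. Numbers $p_V\in\mathbb C$ $(V\in\mathcal B_j)$, $\rho_j>0$ and $\mu_j\ge0$ are called \emph{admissible} if on each component
\begin{equation}\label{eq:adm}
|p_V-\phi(V)|\le C_0\lambda,\qquad \bigl|\rho-\|\phi\|\bigr|\le C_0\lambda,\qquad
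|\mu-\lambda|\le C_0\lambda^2,\qquad \lambda\le C_0\mu .
\end{equation}
\end{definition}

For every graph the choice $p_V=\phi(V)$, $\rho=\|\phi\|$, $\mu=\lambda$ is admissible. By Lemma \ref{lem:phi}, admissible $p_V$ and $\rho$ are uniformly bounded.

Given admissible numbers, consider the form $b[v]+\e^{-2}\sum_j\mu_j|\beta_j/\rho_j|^2$ on the pairs $(v,\beta)\in H_{\rm hom}$ such that $v$ is matched and
\begin{equation}\label{eq:dom}
v(V)=p_V\beta_j/\rho_j,\qquad V\in\mathcal B_j,\quad j=1,\dots,m.
\end{equation}
This form is densely defined, closed and non-negative. Let $\Ah$ be its self-adjoint operator. By \eqref{eq:green}, $\dom\Ah$ consists of the pairs with $v\in\dom A_{\max}$ that satisfy \eqref{eq:dom} and have $(\Gamma_1v)_V=0$ at all vertices that meet only soft edges. On this domain
\begin{equation}\label{eq:action}
\Ah\binom v\beta=\binom{A_{\max}v}{\delta},\qquad
\rho_j\delta_j=\frac{\mu_j}{\e^2}\,\frac{\beta_j}{\rho_j}-\sum_{V\in\mathcal B_j}\overline{p_V}\,(\Gamma_1v)_V .
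\end{equation}

\subsection{The error estimate}

\begin{theorem}\label{thm:main}
For all admissible numbers, all $\e>0$, $\tau\in[-\pi,\pi)$ and $z\in\mathbb C\setminus\mathbb R$, one has
\[
\bigl\|(\Ae-z)^{-1}-\Psi^*(\Ah-z)^{-1}\Psi\bigr\|\le C\e^2\biggl(1+\frac{1+|z|}{|\Im z|}\biggr)^2 .
\]
The constant $C$ depends only on the metric graph, the numbers $a_e$ and $C_0$.
\end{theorem}

\begin{proof}
Write $A=\Ae$ and $\mathcal A=\Ah$. Take $u\in\dom A$ and $U=(v,\beta)\in\dom\mathcal A$, with graph norms
\[
\|u\|_*:=\|u\|+\|Au\|,\qquad \|U\|_*:=\|U\|+\|\mathcal AU\|.
\]
We shall prove that
\begin{equation}\label{eq:two}
\|u-\Psi^*\Psi u\|\le C\e^2\|u\|_*,\qquad
\bigl|\langle\Psi Au,U\rangle-\langle\Psi u,\mathcal AU\rangle\bigr|\le C\e^2\|u\|_*\|U\|_* .
\end{equation}
In doing so we may assume $\|u\|_*=\|U\|_*=1$. Then $\Gamma_1u$ and $\Gamma_1v$ are bounded, by \eqref{eq:trace}. Fix a component $S$, let sums run over $V\in\mathcal B$, and put $c:=u(o)$ and $\gamma:=\beta/\rho$.

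\smallskip
\emph{Step 1: the function $u$ on the stiff component.} For a matched $h$ on $S$, integration by parts and \eqref{eq:kirchhoff} give
\begin{equation}\label{eq:load}
\e^{-2}s(u,h)=\langle Au,h\rangle+\sum(\Gamma_1u)_V\overline{h(V)},\qquad\text{so that}\quad
|s(u,h)|\le C\e^2\|h\|_\infty .
\end{equation}
The function $r:=u|_S-c\phi$ vanishes at $o$. By \eqref{eq:poincare}, \eqref{eq:phi} and \eqref{eq:load},
\[
\|r\|_\infty^2\le Cs[r]=Cs(u,r)\le C\e^2\|r\|_\infty .
\]
Moreover, $\lambda c=s(u,\phi)$. Therefore
\begin{equation}\label{eq:rigid}
\bigl\|u|_S-c\phi\bigr\|_\infty\le C\e^2,\qquad \lambda|c|\le C\e^2 .
\end{equation}
The first bound, applied on every component, proves the first inequality in \eqref{eq:two}.

\smallskip
\emph{Step 2: replacing $\phi$ by the admissible numbers.} In \eqref{eq:action} the number $\rho\delta$ and the sum are bounded. Hence $\lambda|\gamma|\le C_0\mu|\gamma|\le C\e^2$. Let $\approx$ denote equality up to $O(\e^2)$. Together with \eqref{eq:adm}, \eqref{eq:dom} and \eqref{eq:rigid}, the last bound yields
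\begin{equation}\label{eq:approx}
v(V)\approx\phi(V)\gamma,\qquad \beta\approx\|\phi\|\gamma,\qquad
u(V)\approx p_Vc,\qquad \langle u,\widehat\phi\rangle\approx\rho c .
\end{equation}

\smallskip
\emph{Step 3: Green's formula.} By \eqref{eq:green}, the difference $\langle\Psi Au,U\rangle-\langle\Psi u,\mathcal AU\rangle$ is the sum, over the components $S$, of
\[
I:=\sum(\Gamma_1u)_V\overline{v(V)}-\sum u(V)\overline{(\Gamma_1v)_V}
+\langle Au,\widehat\phi\rangle\overline\beta-\langle u,\widehat\phi\rangle\overline\delta .
\]
Indeed, both $\Gamma_1u$ and $\Gamma_1v$ vanish at the vertices that meet only soft edges. We evaluate the third term by \eqref{eq:load} with $h=\phi$, and the fourth by \eqref{eq:action}. Each sign $\approx$ below is one of the relations \eqref{eq:approx} multiplied by a bounded factor:
\begin{align*}
\langle Au,\widehat\phi\rangle\overline\beta\approx\langle Au,\phi\rangle\overline\gamma
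&=\e^{-2}\lambda c\overline\gamma-\sum(\Gamma_1u)_V\overline{\phi(V)\gamma}
\approx\e^{-2}\lambda c\overline\gamma-\sum(\Gamma_1u)_V\overline{v(V)},\\
\langle u,\widehat\phi\rangle\overline\delta\approx c\rho\overline\delta
&=\e^{-2}\mu c\overline\gamma-\sum p_Vc\,\overline{(\Gamma_1v)_V}
\approx\e^{-2}\mu c\overline\gamma-\sum u(V)\overline{(\Gamma_1v)_V}.
\end{align*}
The sums cancel in $I$, leaving $I\approx\e^{-2}(\lambda-\mu)c\overline\gamma$. The modulus of this number is at most $C_0\e^{-2}(\lambda|c|)(\lambda|\gamma|)\le C\e^2$. This proves \eqref{eq:two}.

\smallskip
\emph{Step 4: the resolvents.} Let $f=(A-z)u$, and for $g\in H$ take $U=(\mathcal A-\overline z)^{-1}\Psi g$. Then
\[
\bigl\langle\Psi^*\Psi u-\Psi^*(\mathcal A-z)^{-1}\Psi f,\,g\bigr\rangle
=\langle\Psi u,(\mathcal A-\overline z)U\rangle-\langle\Psi(A-z)u,U\rangle
=\langle\Psi u,\mathcal AU\rangle-\langle\Psi Au,U\rangle .
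\]
If $d$ is the distance from $z$ to the spectrum of $\mathcal A$, then $\|U\|_*\le(1+(1+|z|)/d)\|g\|$. Hence \eqref{eq:two} gives
\begin{equation}\label{eq:final}
\bigl\|u-\Psi^*(\mathcal A-z)^{-1}\Psi f\bigr\|\le C\e^2\biggl(1+\frac{1+|z|}{d}\biggr)\|u\|_* .
\end{equation}
It remains to use $d\ge|\Im z|$ and $\|u\|_*\le(1+(1+|z|)/|\Im z|)\|f\|$.
\end{proof}

\begin{remark}
1. The bound \eqref{eq:final} holds whenever $d>0$, even for real $z$. Let $|z|$ and $1/d$ be bounded. Since $\|u\|_*\le(1+|z|)\|u\|+\|f\|$, it gives $\|u\|\le C\|f\|$ for small $\e$. Thus $z$ is in the resolvent set of $\Ae$, and \eqref{eq:goal} holds for these $z$ as well.

2. The order $\e^2$ is sharp. Fix a two-dimensional subspace of $C_0^\infty(e)$ for a stiff edge $e$, and take in it a unit vector $h\perp\phi$. As $\partial^2\phi=0$, the function $f=(\Ae-z)h$ satisfies $\Psi f=0$. The operator in \eqref{eq:goal} therefore maps $f$ to $h$, while $\|f\|\le C\e^{-2}$ for $\e\le1$ and bounded $z$.
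\end{remark}

\section{Homogenised operators for the model graphs}\label{sec:hom}

In all three examples we choose $\rho=\sqrt L$, $p_{V_1}=1$ and $p_{V_2}=p$, where
\begin{equation}\label{eq:choice}
(0)\ \ p=\theta_1,\ \ \mu=0;\qquad (1)\ \ p=q/|q|,\ \ \mu=\sigma^2\tau^2;\qquad (2)\ \ p=\theta_3,\ \ \mu=0 .
\end{equation}
In Example (1) the number $q$ vanishes only if $\kappa_1=\kappa_3$ and $\tau=-\pi$. Any unimodular $p$ may then be used.

\begin{corollary}[{\cite[Theorems 8.1, 8.2, 8.4]{CEKN}}]\label{cor:examples}
With the choice \eqref{eq:choice}, the estimate \eqref{eq:goal} holds in Examples (0), (1) and (2), uniformly in $\tau\in[-\pi,\pi)$ and in $z$ from any compact subset of $\mathbb C\setminus\mathbb R$.
\end{corollary}

\begin{proof}
We check \eqref{eq:adm}. In Examples (0) and (2) the chosen numbers equal $\phi(V)$, $\|\phi\|$ and $\lambda=0$. In Example (1), formula \eqref{eq:q} gives $|p-q|=1-|q|\le\lambda/\kappa$, and \eqref{eq:mass} gives $0\le\rho-\|\phi\|\le C\lambda$. Finally, $0\le\mu-\lambda\le\sigma^2\tau^4/12\le C\lambda^2$, because $|\tau|\le\pi|\sin(\tau/2)|$.
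\end{proof}

To compare with \cite{CEKN}, we write out \eqref{eq:dom} and \eqref{eq:action}. In Examples (0) and (1), with the normalisation $a_2=1$, they read
\[
v(0)=\overline p\,v(l_2)=\frac\beta{\sqrt L},\qquad
\delta=-\frac{\partial v(0)-\overline p\,\partial v(l_2)}{\sqrt L}+\frac{\mu}{\e^2L}\,\beta .
\]
The number $\xi^{(\tau)}$ of \cite{CEKN} equals $p$ in Example (0) and $-\kappa q$ in Example (1). In Example (2), with $\xi_1=e^{-i\tau(l_2+l_3)}$ and $\xi_2=e^{-i\tau l_2}$, we get
\begin{gather*}
v_2(0)=\overline{\xi_2}\,v_2(l_2)=\overline{\xi_1}\,v_1(0)=v_1(l_1)=\beta/\sqrt{l_3},\\
\delta=-\frac1{\sqrt{l_3}}\Bigl(a_2^2\,\partial v_2(0)-a_2^2\,\overline{\xi_2}\,\partial v_2(l_2)
+a_1^2\,\overline{\xi_1}\,\partial v_1(0)-a_1^2\,\partial v_1(l_1)\Bigr).
\end{gather*}
These are the operators of \cite[Section 8]{CEKN}. The display there for Example (1) lacks the derivative at $l_2$; the correct form appears in \cite[Lemma 6.5]{CEKN} and in \cite{CEN}.

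\section{The sandwiched resolvent and its dilation}\label{sec:sandwich}

The general statements \cite[Theorems 7.1, 7.6]{CEKN} were not needed above, but they too follow from \eqref{eq:load}. As in \cite[Section 4.1]{CEKN}, assume in this section that each of the $N$ vertices meets edges of both kinds. For $y\in\mathbb C^N$, let $\Pi y\in H_\stiff$ be the matched solution of $\partial^2\Pi y=0$ with vertex values $y$. The operator $\Pi$ is injective and uniformly bounded.

Let $R(z)$, $z\in\mathbb C\setminus\mathbb R$, be bounded operators in $H_\soft$ such that $(A_{\max}-z)R(z)=I$ and $R(z)^*=R(\overline z)$. They may depend on $\e$ and $\tau$. Relative to $H=H_\soft\oplus H_\stiff$, set
\begin{equation}\label{eq:block}
\mathcal R(z):=\begin{pmatrix}R(z)&T(\overline z)^*\\[0.3em] T(z)&\Pi\Gamma_0T(\overline z)^*\end{pmatrix},
\qquad T(z):=\Pi\Gamma_0R(z).
\end{equation}
Let $R_{\rm D}(z)$ be the resolvent of the Dirichlet operator on the soft edges. Then $Q(z):=R(z)-R_{\rm D}(z)$ maps into $\mathfrak N_z:=\ker(A_{\max}-z)$, on which $\Gamma_0$ is bounded by \eqref{eq:trace}, and $T(z)=\Pi\Gamma_0Q(z)$. Since $Q(\overline z)^*=Q(z)$, the operator $T(\overline z)^*$ also maps into $\mathfrak N_z$. Thus \eqref{eq:block} is well defined, and it is the matrix of \cite[Theorem 7.1]{CEKN}. Denote the blocks of $(\Ae-z)^{-1}$ by $R_{jk}(z)$.

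\begin{proposition}\label{prop:block}
(a) Uniformly in $\tau$ and in $z$ from a compact subset of $\mathbb C\setminus\mathbb R$,
\[
\bigl\|(\Ae-z)^{-1}-\mathcal R(z)\bigr\|\le C\bigl(\e^2+\|R_{11}(z)-R(z)\|\bigr).
\]
(b) Let $\mathcal P$ be an orthogonal projection in $\mathbb C^N$ and $B$ a Hermitian operator in $\ran\mathcal P$. Suppose that $v=R(z)f$ solves
\begin{equation}\label{eq:bvp}
(A_{\max}-z)v=f,\qquad \Gamma_0v\in\ran\mathcal P,\qquad
\mathcal P\Gamma_1v=(B-z\mathcal P\Pi^*\Pi)\Gamma_0v .
\end{equation}
Then $\mathcal R(z)$ is the resolvent, extended by zero, of a self-adjoint operator $\mathcal A$ in $H_\soft\oplus\Pi(\ran\mathcal P)$. With $\breve\Pi$ denoting the bijection $\Pi:\ran\mathcal P\to\Pi(\ran\mathcal P)$, this operator is given by
\[
\mathcal A\binom v{\Pi\Gamma_0v}=\binom{A_{\max}v}{(\breve\Pi^*)^{-1}(B\Gamma_0v-\mathcal P\Gamma_1v)},
\qquad v\in\dom A_{\max},\quad\Gamma_0v\in\ran\mathcal P .
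\]
\end{proposition}

\begin{proof}
(a) Put $\eta:=\e^2+\|R_{11}(z)-R(z)\|$, which is unchanged when $z$ is replaced by $\overline z$. For $u\in\dom\Ae$, the function $r:=u|_\stiff-\Pi\Gamma_0u$ vanishes at every vertex, so $s[r]=s(u,r)$. As in Step 1, $\|r\|_\infty\le C\e^2\|u\|_*$. In other words,
\[
R_{2k}=\Pi\Gamma_0R_{1k}+O(\e^2),\qquad k=1,2.
\]
The difference $R_{11}-R$ maps into $\mathfrak N_z$, so \eqref{eq:trace} gives $R_{21}=T(z)+O(\eta)$. Taking adjoints, $R_{12}=T(\overline z)^*+O(\eta)$. Both of these operators map into $\mathfrak N_z$, so \eqref{eq:trace} gives $R_{22}=\Pi\Gamma_0T(\overline z)^*+O(\eta)$.

(b) Consider the form $b[v]+\langle B\Gamma_0v,\Gamma_0v\rangle$ on the pairs $(v,\Pi\Gamma_0v)$ with $v$ matched and $\Gamma_0v\in\ran\mathcal P$. It is densely defined, closed and semibounded, and by \eqref{eq:green} its operator is $\mathcal A$. The equation $(\mathcal A-z)(v,\Pi\Gamma_0v)=(f,0)$ is exactly \eqref{eq:bvp}. This identifies the first column of the resolvent. Taking adjoints identifies its first row, and the second row is $\Pi\Gamma_0$ applied to the first.
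\end{proof}

Parts (a) and (b) are Theorems 7.1 and 7.6 of \cite{CEKN}, respectively. If $R(z)$ is the soft block of $(\Ah-z)^{-1}$, then Theorem \ref{thm:main} gives $\|R_{11}-R\|=O(\e^2)$. The hypothesis made there on the soft block can therefore be met, with the rate $\e^2$, for every graph.

\section{Time-dispersive problems on the real line}\label{sec:line}

We return to the three examples, and let $z$ range over a compact subset of $\mathbb C\setminus\mathbb R$. The Floquet--Gelfand transform, followed by rescaling, is a unitary map $f\mapsto(f_t)$ from the $L^2$ space of the periodic graph onto $L^2((-\pi/\e,\pi/\e);H)$. It turns $A_\e$ into the direct integral of the operators $A_\e^{(\e t)}$. Let $J_\e f\in L^2(\mathbb R)$ be the function whose Fourier transform equals $\langle f_t,\widehat\phi\rangle$ for $|t|<\pi/\e$, with $\phi$ taken at $\tau=\e t$, and vanishes otherwise. Then $J_\e$ is a partial isometry. Let $P_\stiff$ be the projection onto functions supported on the stiff edges, and put
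\[
\alpha_e(z):=\frac{a_e\sqrt z}{\sin(l_e\sqrt z/a_e)},\qquad
\mathfrak b(z):=Lz+\sum_{e\ \soft}2a_e\sqrt z\,\tan\frac{l_e\sqrt z}{2a_e},\qquad
\Delta_\e F:=F(\cdot+\e)+F(\cdot-\e)-2F .
\]

\begin{theorem}\label{thm:line}
In the operator norm,
\[
P_\stiff(A_\e-z)^{-1}P_\stiff=L\,J_\e^*\mathcal L(z)^{-1}J_\e+O(\e^2),
\]
where the operator $\mathcal L(z)$ in $L^2(\mathbb R)$ is given in the three examples by
\[
(0)\ \ -\alpha_2(z)\Delta_\e-\mathfrak b(z);\qquad
(1)\ \ -\sigma^2\frac{d^2}{dx^2}-\mathfrak b(z);\qquad
(2)\ \ -\alpha_1(z)\Delta_\e-\mathfrak b(z).
\]
\end{theorem}

\begin{proof}
We solve $(\Ah-z)(v,\beta)=(0,\zeta)$. On a soft edge, with $x$ measured from $V_1$ and $k:=\sqrt z/a_e$,
\[
v=\frac\beta{\sqrt L}\,\chi_e\,\frac{\sin k(l_e-x)+\overline{\theta_e}p\,\sin kx}{\sin kl_e}.
\]
Substitution into \eqref{eq:action} gives $D(\tau,z)\beta=L\zeta$, where
\[
D(\tau,z):=\e^{-2}\mu+\sum_{e\ \soft}2\alpha_e(z)\bigl(1-\Re(\overline{\theta_e}p)\bigr)-\mathfrak b(z).
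\]
As $\Ah$ is self-adjoint, $|D|\ge L|\Im z|$. By Corollary \ref{cor:examples}, the claimed estimate holds with $\mathcal L(z)$ replaced by the Fourier multiplier $D(\e t,z)$, $|t|<\pi/\e$.

In Example (0) we have $\overline{\theta_2}p=e^{i\tau}$. In Example (2) we have $\overline{\theta_1}p=e^{-i\tau}$ and $\overline{\theta_2}p=1$. In both cases $D(\e t,z)$ is the symbol of $\mathcal L(z)$.

In Example (1), $2\bigl(1-\Re(\overline{\theta_2}p)\bigr)=|p-\theta_3|^2\le C\tau^2$ by \eqref{eq:q}. Hence $D(\e t,z)$ differs from $D_0:=\sigma^2t^2-\mathfrak b(z)$ by $O(\e^2t^2)$. Since $-\mathfrak b(z)=D(0,z)$ is bounded, and $\Im\bigl(\sqrt z\tan(a\sqrt z)\bigr)$ has the sign of $\Im z$ for $a>0$ by the partial fraction expansion of the tangent, we have $|\Im\mathfrak b(z)|\ge L|\Im z|$ and $|D_0|\ge(1+t^2)/C$. Therefore $|D^{-1}-D_0^{-1}|\le C\e^2$.
\end{proof}

\begin{remark}
The dispersion function of \cite[Section 9]{CEKN} is $K=z+D/L$, and the operators $\mathcal L(z)$ are those of \cite[Section 10]{CEKN}. The formulae agree when $a_e=1$ on the soft edges. For other values, the expressions printed there for Example (2) need the rescaling by $a_e$ shown above.
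\end{remark}

\end{document}
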